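\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\To}{\mathbb{T}}
\newcommand{\spa}{\operatorname{span}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Lap}{\Delta_{\Sf^2}}
\newcommand{\e}{\epsilon}
\def\<{\langle}
\def\>{\rangle}
\def\proof{\noindent{\it Proof: }}
\def\qed{\hfill$\blacksquare$\medskip}

\begin{document}

\title{Rigidity and deformations of compact hypersurfaces of the four-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

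Sacksteder \cite{sa} proved in 1962 that a compact Euclidean hypersurface of
dimension $n\geq 3$ is isometrically rigid, unless it is disconnected by its
totally geodesic points. The same is true in hyperbolic space, and also in the
sphere $\Sf^{n+1}$ if $n\geq 4$; see \cite[pp.~96--100]{da} for a proof that
follows Ferus. Among the space forms of dimension at least four, this leaves out
only $\Sf^4$.

The reason for the exception is the following. A region along which a compact
hypersurface of the sphere really deforms is foliated by complete leaves of
relative nullity, and completeness forces their splitting tensors to have no real
eigenvalues. This is impossible if $n\geq 4$, but it does happen if $n=3$, as shown
by Cartan's minimal isoparametric hypersurface. The restriction $n\geq 4$ is still
present in the extension of Sacksteder's theorem to spherical submanifolds of
higher codimension due to Florit and Guimar\~aes \cite{fg}.

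Locally, the deformable hypersurfaces of $\Sf^4$ were described in \cite{dft}.
The global results we know of concern minimal hypersurfaces. Dajczer and Gromoll
\cite{dg} showed that the unit normal bundle of a minimal surface of $\Sf^4$ with
nowhere vanishing normal curvature is a minimal hypersurface of rank two, which has
an associated family of isometric deformations if it is simply connected. The
compact minimal hypersurfaces with zero Gauss-Kronecker curvature were classified by
de Almeida and Brito \cite{ab} and Ramanathan \cite{ra}; see also \cite{sh}. Thus
Sacksteder's statement is false for immersions into $\Sf^4$. However, for those of
these examples that have no totally geodesic points, the deformations are just
reparametrizations by intrinsic isometries. To our knowledge, it has not been
decided whether the theorem holds for embedded hypersurfaces, whether there are
nonminimal counterexamples, or whether the metric of a compact real analytic
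hypersurface of $\Sf^4$ determines its image.

In this paper we answer the three questions. We prove that Sacksteder's theorem
holds, with no further assumption, for embedded hypersurfaces of $\Sf^4$. We then
describe all deformations of a compact immersed hypersurface without totally
geodesic points, and conclude that its metric allows at most two noncongruent
images. Finally, we show that two images do occur, for families of real analytic
metrics that depend on arbitrarily many parameters.

Our approach is that of Dajczer, Florit and Tojeiro \cite{dft2}, who studied local
deformations in codimension two of Euclidean hypersurfaces along the lines of the
Sbrana-Cartan theory. There, a deformation is encoded by tensors
$D=A^{-1}\tilde A$ that commute with the splitting tensor and descend to the space
of leaves, where the Codazzi equation becomes linear,
$\varphi_{\bar z}=2\Gamma\varphi$. Here we put both steps to global use. The tensor
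$D$ orients the leaves, and this turns out to be incompatible with embeddedness.
The linear equation is posed on a compact Riemann surface, and this bounds the
number of deformations.

\section{The results}

All manifolds and maps are of class $C^\infty$ unless otherwise stated, and
hypersurfaces are connected and without boundary. Two maps into $\Sf^4\subset\R^5$,
or two subsets of $\Sf^4$, are \emph{congruent} if they differ by an element of
$O(5)$. A hypersurface $f\colon M^3\to\Sf^4$ is \emph{rigid} if every isometric
immersion of $M^3$ into $\Sf^4$ is congruent to $f$.

\begin{theorem}\label{thm:emb}
Let $f\colon M^3\to\Sf^4$ be a compact embedded hypersurface and let
$g\colon M^3\to\Sf^4$ be any isometric immersion. Then the shape operators of $f$
and $g$ agree up to sign at each point. In particular, $f$ is rigid if its set of
totally geodesic points does not disconnect $M^3$.
\end{theorem}

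For immersed hypersurfaces we need the spherical Gauss parametrization of \cite{dg}.
Let $h\colon L^2\to\Sf^4$ be a surface with second fundamental form $\alpha_h$ and
shape operators $B_w$, and let $\pi\colon M_h\to L^2$ be its unit normal bundle.
The \emph{polar map} of $h$ is
$$
\Psi_h\colon M_h\to\Sf^4,\qquad \Psi_h(y,w)=w.
$$
It is an immersion if and only if $B_w$ is invertible for all $w\neq 0$, in which
case we call $h$ \emph{strongly elliptic}. Then $h\circ\pi$ is a Gauss map for
$\Psi_h$, and the corresponding shape operator satisfies
\begin{equation}\label{eq:AB}
\<AX,Y\>=\<B_w\pi_*X,\pi_*Y\>.
\end{equation}
Thus $A$ has rank two. On the orthogonal complement of the fibers it is conjugate to
$B_w^{-1}$.

If $h$ is strongly elliptic then $\det B_w<0$ for all $w\neq0$, because each normal
plane contains a unit vector with traceless shape operator. Hence there is a tensor
$J$ on each tangent plane, unique up to sign, such that $J^2=-I$ and
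\begin{equation}\label{eq:aJ}
\alpha_h(JX,Y)=\alpha_h(X,JY).
\end{equation}
An orientation of $L^2$ fixes the sign and makes $L^2$ into a Riemann surface. In a
holomorphic coordinate $z$, which in general is not isothermal for $h$, condition
(\ref{eq:aJ}) means that
\begin{equation}\label{eq:h}
h_{z\bar z}=\Gamma h_z+\bar\Gamma h_{\bar z}-Fh
\end{equation}
for some functions $\Gamma$ and $F$. The form $\Gamma d\bar z$ does not depend on
the coordinate, so we may define
$$
{\cal C}_h=\{\varphi\colon L^2\to\C\;:\;\varphi_{\bar z}=2\Gamma\varphi
\ \mbox{ and }\ \re\varphi=-1/2\}.
$$

\begin{theorem}\label{thm:class}
Let $f\colon M^3\to\Sf^4$ be a compact hypersurface without totally geodesic points.
If $f$ is not rigid, then it is the composition of a covering $M^3\to M_h$ with the
polar map of a strongly elliptic sphere $h\colon\Sf^2\to\Sf^4$ for which ${\cal C}_h$
is nonempty.

Conversely, for any such composition $f$, the congruence classes of isometric
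immersions of $M^3$ into $\Sf^4$ other than that of $f$ are in bijection with
${\cal C}_h$. Moreover:
\begin{itemize}
\item[(i)] If $f$ is not minimal, then ${\cal C}_h$ has exactly one element.
\item[(ii)] If $f$ is minimal, then ${\cal C}_h$ consists of the constants with real
part $-1/2$, and all isometric immersions of $M^3$ into $\Sf^4$ have congruent images.
\end{itemize}
\end{theorem}

The last result shows that case (i) is abundant, and that the deformation can change
the image.

\begin{theorem}\label{thm:ex}
For every $m\geq 1$ there is a family of pairwise nonisometric compact real analytic
Riemannian three-manifolds, depending on $m$ real parameters, each of which admits
two real analytic isometric immersions into $\Sf^4$ without totally geodesic points
whose images are not congruent.
\end{theorem}

\begin{remarks}{\em
$(i)$ We will see that $M_h$ in Theorem \ref{thm:class} is the lens space
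$\Sf^3/\Z_4$. Hence $M^3$ is diffeomorphic to $\Sf^3$, $\Sf^3/\Z_2$ or $\Sf^3/\Z_4$.
The immersions in Theorem~\ref{thm:ex} are defined on $\Sf^3/\Z_4$. They can be taken
arbitrarily close to the polar map of the Veronese sphere, which is a double covering
of Cartan's hypersurface. The latter is embedded, hence rigid by
Theorem~\ref{thm:emb}.\vspace{1ex}\\
$(ii)$ Theorem \ref{thm:emb} allows an arbitrary set of totally geodesic points.
We do not classify the deformable \emph{immersed} hypersurfaces that have such points,
nor the complete noncompact ones.}
\end{remarks}

The pairs in Theorem \ref{thm:ex} come from a linear problem. Endow $\Sf^2$ with its
round metric and complex structure $J$. We call $k\colon\Sf^2\to\R^5$ a
\emph{Moutard sphere} if
$$
\Lap k+Vk=0\quad\mbox{for some}\quad V\in C^\infty(\Sf^2)
$$
and none of the functions $\<k,w\>$, $0\neq w\in\R^5$, has vanishing $2$-jet at some
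point. The basic example is the Veronese map $k_0\colon\Sf^2\to\Sf^4$, whose
coordinates are an orthogonal basis of the spherical harmonics of degree two, all with
the same norm. For any Moutard sphere,
$$
E=\{(y,w)\in\Sf^2\times\R^5: w\perp k(y)\ \mbox{ and }\ w\perp k_*T_y\Sf^2\}
$$
is a plane bundle. Write $(a\wedge b)x=\<b,x\>a-\<a,x\>b$. The equation for $k$ implies
that the one-form $X\mapsto k\wedge k_*JX$ is closed, so there is
$\Omega\colon\Sf^2\to\mathfrak{so}(5)$ with
$$
d\Omega(X)=k\wedge k_*JX.
$$
We associate to $(k,\Omega)$ the manifold
$M(k,\Omega)=\{(y,w)\in E:|w|^2+|\Omega(y)w|^2=1\}$, the maps
\begin{equation}\label{eq:fpm}
f_\pm\colon M(k,\Omega)\to\Sf^4,\qquad f_\pm(y,w)=w\pm\Omega(y)w,
\end{equation}
and the positive function
$$
\rho=\<(I-\Omega^2)^{-1}k,k\>\in C^\infty(\Sf^2).
$$
We prove in Proposition \ref{pr:pairs} that $f_+$ and $f_-$ are immersions that induce
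the same metric, and that congruence of their images is reflected in a symmetry of $\rho$.

\begin{example}\label{ex}{\em
Let $z$ be a stereographic coordinate on $\Sf^2$ and $r=|z|^2$. For $c>0$ set
$\tau=1+3r+3cr^2+cr^3$ and
$$
\xi=\frac{z^2(1+r)}{\tau},\qquad \eta=\frac{z(1-cr^2)}{\tau},\qquad
\zeta=\frac{1-3r-3cr^2+cr^3}{\tau}.
$$
These functions come from the classical two-soliton potentials. They are real analytic
on $\Sf^2$ and solve $\psi_{z\bar z}+2(\log\tau)_{z\bar z}\psi=0$. Indeed, for
$\psi=n/\tau$ this equation reads
$n_{z\bar z}\tau-n_z\tau_{\bar z}-n_{\bar z}\tau_z+n\tau_{z\bar z}=0$. The monomials
$z^mr^i$ of $n$ and $r^j$ of $\tau$ contribute $(m+i-j)(i-j)z^mr^{i+j-1}$ to the left
side, and the contributions cancel. For $c=1$ the real and imaginary parts of
$\xi,\eta,\zeta$ span the harmonics of degree two. Thus, for a fixed $c\neq 1$ close to
$1$ and any $\e>0$,
$$
k=\sqrt{\e}\,(\re\xi,\ \re\xi+\im\xi,\ 2\re\eta,\ \im\eta,\ \e\zeta)
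$$
is a Moutard sphere. Choose $\Omega$ vanishing at $z=0$. As $\e\to0$, the function
$\rho/\e$ converges uniformly to
$$
\lambda=\tfrac32|\xi|^2+\tfrac52|\eta|^2+\tfrac32\re\eta^2+\tfrac12\re\xi^2+\im\xi^2.
$$

No orientation reversing M\"obius transformation preserves $\lambda$. Since $\lambda$
vanishes only at $0$ and $\infty$, such a map would be $z\mapsto\mu\bar z$ with
$|\mu|=1$, or $z\mapsto\mu/\bar z$. Compare the Fourier modes in $\arg z$. In the first
case the second mode gives $\mu^2=1$, and then $\im\xi^2$ changes sign. In the second
case $|\eta|$ and $|\xi|$ are invariant under $r\mapsto|\mu|^2/r$. The zero
$r=1/\sqrt c$ of $|\eta|$ gives $|\mu|^2=1/c$, whereas the zero $r=-1$ of the rational
function $|\xi|=r(1+r)/\tau$ gives $|\mu|^2=1$.

By Proposition \ref{pr:pairs} and Lemma \ref{le:mob} below, for small $\e$ the
hypersurfaces (\ref{eq:fpm}) are isometric and have noncongruent images.}
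\end{example}

\section{Outline of the proofs}

The first step is to describe the set where two isometric hypersurfaces differ. Given a
totally geodesic distribution $\Delta$ and $T\in\Delta$, we denote by $C_T$ the
\emph{splitting tensor}, $C_TX=-(\nabla_XT)_{\Delta^\perp}$ for $X\in\Delta^\perp$.

\begin{proposition}\label{pr:U}
Let $f,g\colon M^3\to\Sf^4$ be isometric immersions of a compact oriented manifold, with
Gauss maps $N,\tilde N$ and shape operators $A,\tilde A$. Then the set $U$ of points where
$\rank A=2$ and $\tilde A\neq\pm A$ is open, and the following holds:
\begin{itemize}
\item[(i)] If $U$ is empty, then $\tilde A=\pm A$ at each point of $M^3$.
\item[(ii)] On $U$, the distribution $\Delta=\ker A=\ker\tilde A$ is spanned by a unit
vector field $T$ whose integral curves are complete geodesics contained in $U$. Moreover,
\begin{equation}\label{eq:D}
\tilde A=A(\cos\theta\, I+\sin\theta\, J)\quad\mbox{on}\quad\Delta^\perp,
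\end{equation}
where $\theta\colon U\to(0,\pi)$ and $J\in\spa\{I,C_T\}$ satisfies $J^2=-I$. The flow of
$T$ preserves $\Delta^\perp$ and $J$.
\item[(iii)] For every $x\in\partial U$ there is a totally geodesic point $x'$ of $f$ with
$N(x')=N(x)$.
\end{itemize}
\end{proposition}

Notice that the deformation provides an orientation of $\Delta$. The second step, which
is topological, shows that an embedded hypersurface cannot have one. The difficulty is
that nothing is known about the regularity of $\partial U$.

\begin{proposition}\label{pr:top}
Let $M^3\subset\Sf^4$ be a compact embedded hypersurface with Gauss map $N$. Let $U$ be a
nonempty connected open subset on which the shape operator has rank two, and assume that
the leaves of $\Delta=\ker A$ in $U$ are entire great circles. If $N(\partial U)$ is
totally disconnected or empty, then $\Delta$ is not orientable on $U$.
\end{proposition}

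In the third step we transfer the deformation problem to the space of leaves.

\begin{proposition}\label{pr:red}
A compact hypersurface $f\colon M^3\to\Sf^4$ that has no totally geodesic points and is
not rigid is the composition of a covering $M^3\to M_h$ with the polar map of a strongly
elliptic sphere $h$. For any such composition, formula (\ref{eq:D}) and
$$
\varphi=\frac{1}{e^{2i\theta}-1}
$$
define a bijection between ${\cal C}_h$ and the congruence classes of isometric immersions
of $M^3$ into $\Sf^4$ other than that of $f$.
\end{proposition}

The last two steps produce the examples. We denote by ${\cal G}$ the group of all
M\"obius transformations of $\Sf^2$, including those that reverse orientation, and by
${\cal H}_l$ the space of spherical harmonics of degree $l$.

\begin{proposition}\label{pr:pairs}
The maps (\ref{eq:fpm}) are immersions of rank two that induce the same metric on
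$M(k,\Omega)\cong\Sf^3/\Z_4$. Assume that $k$ is real analytic, and that $\rho$ is
nonconstant and less than $1$.
\begin{itemize}
\item[(a)] If $f_+$ and $f_-$ have congruent images, then $\rho\circ\sigma=\rho$ for some
orientation reversing $\sigma\in{\cal G}$.
\item[(b)] If $(k',\Omega')$ satisfies the same assumptions and $M(k',\Omega')$ is isometric
to $M(k,\Omega)$, then $\rho'\circ\sigma=\rho$ for some $\sigma\in{\cal G}$.
\end{itemize}
\end{proposition}

\begin{proposition}\label{pr:pert}
Let ${\cal V}={\cal H}_5\oplus\cdots\oplus{\cal H}_d$ with $d\geq5$. The Veronese map
$k_0$ belongs to a smooth family of real analytic Moutard spheres $k_u$, defined for $u$
near $0\in{\cal V}$, such that $|k_u|^2=1+u+O(|u|^2)$.
\end{proposition}

The five propositions are proved in Sections \ref{s:U} to \ref{s:pert}. Let us see how
they imply the theorems.
\vspace{2ex}

\noindent{\em Proof of Theorem \ref{thm:emb}:} Being embedded, $M^3$ is orientable. The
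totally geodesic points are critical points of each coordinate function of $N$. By Sard's
theorem, their image under $N$ lies in a product of five null subsets of $\R$, hence it is
totally disconnected. Suppose that the set $U$ in Proposition \ref{pr:U} is nonempty, and
let $U_0$ be one of its components. Since $\partial U_0\subset\partial U$, parts (ii) and
(iii) contradict Proposition \ref{pr:top}. Thus $\tilde A=\pm A$ everywhere by part (i).
The sign is locally constant where $A\neq0$, and the last assertion follows from the
fundamental theorem of hypersurfaces.\qed

\noindent{\em Proof of Theorem \ref{thm:class}:} By Proposition \ref{pr:red}, only (i)
and (ii) remain to be proved. Note that $f$ is minimal if and only if $h$ is minimal.

Let $\varphi_1\neq\varphi_2$ belong to ${\cal C}_h$. Their quotient is a holomorphic
function on $\Sf^2$, so $\varphi_2=c\varphi_1$ for a constant $c$. It is not real, because
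$\re\varphi_1=\re\varphi_2\neq0$. Since $\re\varphi_1$ and $\re(c\varphi_1)$ are constant,
so is $\varphi_1$, and hence $\Gamma=0$. By (\ref{eq:h}), the differential
$\<h_z,h_z\>dz^2$ is holomorphic, thus zero. Therefore $h$ is conformal and harmonic, that
is, minimal. This proves (i).

If $h$ is minimal, then $J$ is orthogonal and $\Gamma=0$. So ${\cal C}_h$ consists of the
constants with real part $-1/2$. As in \cite{cal}, the differential
$\<\alpha_h(\partial_z,\partial_z),\alpha_h(\partial_z,\partial_z)\>dz^4$ is holomorphic,
hence zero. This means that the rotation $R_s$ by the angle $s$ of the suitably oriented
normal bundle satisfies
$$
B_{R_sw}=B_w(\cos s\,I+\sin s\,J).
$$
The metric induced by $\Psi_h$ is $|B_w\pi_*X|^2+|X^v|^2$, where $X^v$ is the vertical
part of $X$ for the normal connection. So $R_s$ is a flow of isometries of $M_h$, which
lifts to $M^3$. By (\ref{eq:AB}), the immersion $f\circ R_s$ is the deformation with
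$\theta=s$, and it has the same image as $f$.\qed

\begin{lemma}\label{le:mob}
Let $\lambda_j$ and $\lambda_j'$ converge uniformly to a nonconstant continuous function
$\lambda$ on $\Sf^2$. If $\lambda_j'\circ\sigma_j=\lambda_j$ with $\sigma_j\in{\cal G}$,
then a subsequence of $\sigma_j$ converges to some $\sigma\in{\cal G}$, and
$\lambda\circ\sigma=\lambda$.
\end{lemma}

\proof A divergent sequence in ${\cal G}$ has a subsequence that converges to a constant
map on the complement of a point. This would make $\lambda$ constant.\qed

\noindent{\em Proof of Theorem \ref{thm:ex}:} We first find $u_0\in{\cal H}_5$ with trivial
stabilizer in ${\cal G}$. If $0\neq u\in{\cal H}_5$ and $u\circ\sigma=u$, then applying
$\Lap$ shows that the conformal factor of $\sigma$ is $1$, so $\sigma\in O(3)$. The
eigenvalues of $\sigma$ on ${\cal H}_5$ are $\pm e^{ijt}$, $|j|\leq5$, for some $t\in\R$
and a fixed sign. Unless $\sigma=I$, no two consecutive ones equal $1$, and the fixed space
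has dimension at most $6$. The union of these spaces is a semialgebraic set of dimension at
most $9$, whereas $\dim{\cal H}_5=11$. Take $u_0$ outside it.

Choose ${\cal V}$ with $\dim{\cal V}\geq m+6$, and an $m$-dimensional subspace
${\cal E}\subset{\cal V}$ that meets the tangent space at $u_0$ of the orbit
$u_0\circ{\cal G}$ only at zero. For $u\in u_0+{\cal E}$ near $u_0$ and small $\e>0$, take
$k=\sqrt\e\,k_{\e u}$, and let $\Omega$ vanish at a fixed point of $\Sf^2$. Then
$\Omega=O(\e)$, and Proposition \ref{pr:pert} gives
$$
\rho=\e+\e^2\lambda_{\e,u},\qquad\lambda_{0,u}=u,
$$
where $\lambda_{\e,u}(y)$ is smooth in $(\e,u,y)$. In particular, $\rho$ is nonconstant and
less than $1$. The $C^1$ map
$$
(\e,u,\sigma)\mapsto(\e,\lambda_{\e,u}\circ\sigma)\in\R\times C^0(\Sf^2)
$$
has injective differential at $(0,u_0,I)$, so it is injective near that point. By
Lemma~\ref{le:mob}, if $(\e,u,u')$ is close enough to $(0,u_0,u_0)$ then any solution
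$\sigma$ of $\lambda_{\e,u'}\circ\sigma=\lambda_{\e,u}$ is close to $I$. Hence $\sigma=I$
and $u'=u$. Now fix a small $\e$, let $u$ vary, and apply Proposition \ref{pr:pairs}.\qed

\section{Strongly elliptic surfaces}

This section contains a counting argument that is used in the proofs of Propositions
\ref{pr:top}, \ref{pr:red} and \ref{pr:pairs}. For part (c) below, compare
\cite{afr} and \cite{ab}.

Let $h\colon L^2\to\Sf^4$ be a connected strongly elliptic surface whose normal bundle $E$
is oriented. For $0\neq Y\in T_yL$, the map $X\mapsto\alpha_h(X,Y)$ is an isomorphism onto
$E_y$, since a vector $w$ orthogonal to its image satisfies $B_wY=0$. We orient $L^2$ so
that all these isomorphisms are positive. For $v\in\R^5$, let $s_v$ be the section of $E$
obtained by projecting $v$ orthogonally onto the fibers.

\begin{lemma}\label{le:count}
The following holds:
\begin{itemize}
\item[(a)] If $s_v(y)=0$ and $v\notin\R h(y)$, then $y$ is a nondegenerate zero of index
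$+1$.
\item[(b)] For all $v$ in a nonempty open subset of $\Sf^4$, the section $s_v$ has at least
two zeros.
\item[(c)] If $L^2$ is compact, then it is a sphere and $E$ has Euler number $4$.
\end{itemize}
\end{lemma}

\proof Differentiating $v=\<v,h\>h+h_*Y+s_v$ gives
$\nabla^\perp_Xs_v=\alpha_h(X,-Y)$. Under the assumptions of (a) we have $Y(y)\neq0$, and
(a) follows.

If $y'=\exp_yX$, the projection of $h(y')$ onto $E_y$ is $\frac12\alpha_h(X,X)+O(|X|^3)$.
Thus, for distinct and close points $y$ and $y'$, neither is $h(y')$ orthogonal to $E_y$
nor is $h(y)$ orthogonal to $E_{y'}$. A unit vector $v$ orthogonal to $E_y+E_{y'}$ is then
different from $\pm h(y)$ and $\pm h(y')$. By (a), the zeros $y$ and $y'$ of $s_v$ persist
when $v$ is perturbed, and this proves (b).

By (\ref{eq:aJ}), $\alpha_h$ induces an isomorphism of oriented bundles
$TL\otimes_\C TL\to E$. So the Euler number of $E$ is $2\chi(L)$ if $L^2$ is compact.
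Choosing $v\notin\pm h(L)$ in (b), we see from (a) that this number is positive.\qed

\section{Proof of Proposition \ref{pr:U}}\label{s:U}

By the Gauss equation, $A$ and $\tilde A$ have the same matrix of cofactors. Hence, at each
point, either both are invertible and $\tilde A=\pm A$, or both have rank two and the same
kernel, or both have rank at most one. Thus
$$
\Delta=\ker A\cap\ker\tilde A
$$
has dimension one or two on the open set $O$ where $\tilde A\neq\pm A$. Let $O_1\subset O$ be
the open subset where the dimension is one. We may assume that $O\neq\emptyset$. Set
$O'=O_1$ if $O_1\neq\emptyset$, and $O'=O$ otherwise.

We begin with the completeness argument of Ferus \cite{fe}. On $O'$, the distribution
$\Delta$ is smooth and totally geodesic by the Codazzi equations. Along a geodesic $\gamma$
in a leaf, with unit tangent $T$, the Gauss and Codazzi equations yield
\begin{equation}\label{eq:ric}
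\nabla_TC_T=C_T^2+I,\qquad\nabla_TA=AC_T,\qquad\nabla_T\tilde A=\tilde AC_T
\end{equation}
on $\Delta^\perp$. Regard these tensors as matrices in a parallel frame, and write $C=C_T$.
The solution of $Y'=-CY$ with $Y(0)=I$ satisfies $Y''=-Y$. Therefore
\begin{equation}\label{eq:Y}
Y(s)=\cos s\,I-\sin s\,C(0),\qquad A(s)Y(s)=A(0),\qquad\tilde A(s)Y(s)=\tilde A(0).
\end{equation}
If $\gamma([0,b))\subset O'$, these identities hold at $s=b$ by continuity. Then $Y(b)$ is
invertible, since $A(0)$ and $\tilde A(0)$ have no common kernel in $\Delta^\perp$, and it
follows that $\gamma(b)\in O'$. So $\gamma(\R)\subset O'$ and $Y(s)$ is invertible for all
$s$, that is, $C$ has no real eigenvalues. In particular, $\Delta^\perp$ cannot have rank
one, and $O'=O_1\neq\emptyset$.

By (\ref{eq:ric}), both $AC$ and $\tilde AC$ are symmetric. Hence the kernels of $A$ and
$\tilde A$ in $\Delta^\perp$ are invariant under $C$, and cannot be lines. Since $A$ and
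$\tilde A$ do not both vanish, both have rank two. Thus $O_1=U$, which shows that $U$ is open
and proves (i).

As in \cite{dft2}, set $D=A^{-1}\tilde A$ on $\Delta^\perp$. Then $\det D=1$ and
$$
ADC=C^tAD=ACD.
$$
So $D$ commutes with $C$, and hence belongs to $\spa\{I,C\}\cong\C$. Since $D\neq\pm I$, it
can be written in a unique way as $\cos\theta\,I+\sin\theta\,J$ with $\theta\in(0,\pi)$ and
$J^2=-I$. We define $T$ on all of $U$ as the unit vector in $\Delta$ for which $C_T=aI+bJ$
with $b>0$. In a parallel frame along $\gamma$, the differential of the flow of $T$ on
$\Delta^\perp$ is $Y(s)$. Moreover, $C(s)=-Y'(s)Y(s)^{-1}$ lies in $\spa\{I,C(0)\}$. Thus $J$
is constant in that frame and commutes with $Y(s)$. This completes the proof of (ii).

\begin{lemma}\label{le:bd}
At every point of $\partial U$ we have $\rank A\leq1$.
\end{lemma}

\proof The rank is at most two on $\bar U$. Suppose that it is two at $x\in\partial U$. Near
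$x$, let $T_0$ be a unit eigenvector field of $A$ for the simple eigenvalue that vanishes at
$x$, and define $C_0X=-\nabla_XT_0$ on $T_0^\perp$. At points of $U$ we have $T_0=\pm T$. By
continuity, the first two identities in (\ref{eq:Y}) hold along the geodesic tangent to
$T_0(x)$, with $C_0(x)$ in place of $C(0)$. Hence $C_0(x)$ has no real eigenvalues. So on a
small closed ball $B$ around $x$ the tensor $A$ is invertible on $T_0^\perp$, and there is a
smooth tensor $J_0\in\spa\{I,C_0\}$ with $J_0^2=-I$. Set $J_0T_0=0$.

On each component of $B\cap U$ we have $J=\pm J_0$, thus
$\tilde A=\cos\theta\,A\pm\sin\theta\,AJ_0$. The Codazzi equations
$d^\nabla A=0=d^\nabla\tilde A$ give
$$
d\theta(X)\tilde AJY-d\theta(Y)\tilde AJX=\mp\sin\theta\;d^\nabla(AJ_0)(X,Y).
$$
Take a unit vector $Y\in\Delta^\perp\cap\ker d\theta$. The inverse of $\tilde AJ$ on
$\Delta^\perp$ is bounded on $B\cap U$, so we obtain $|d\theta|\leq c\sin\theta$ for a
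constant $c$. Thus $\log\sin\theta$ has bounded gradient on $B\cap U$. Now follow the segment
from a point of $B\cap U$ to $x$, up to the first point of $\partial U$. At that point
$\rank A=2$, hence $\tilde A=\pm A$. So $\sin\theta$ tends to zero along the segment, a
contradiction.\qed

To prove (iii), let $x\in\partial U$. Leaves of $\Delta$ through points of $U$ tending to $x$
subconverge to a geodesic $\gamma\subset\bar U$ with $\gamma(0)=x$ and $A\gamma'=0$. In
particular, $N$ is constant along $\gamma$. We have $\gamma\subset\partial U$, for otherwise
$\gamma$ would be a leaf and $x\in U$. Since $Y(\pi)=-I$ in (\ref{eq:Y}), the trace of $A$ takes
opposite values at $\gamma(0)$ and $\gamma(\pi)$. So it vanishes at some $x'\in\gamma$, and
$A(x')=0$ by Lemma \ref{le:bd}.\qed

\section{Proof of Proposition \ref{pr:top}}

Suppose that $\Delta$ is oriented. We will cut $U$ along tori near its boundary and close it up
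to obtain a topological hypersurface with the first homology group of a circle bundle of Euler
number at least two. This is ruled out by a version of an obstruction due to Hantzsche \cite{ha}.

Rotation along the leaves is a free circle action on $U$. Let $\pi\colon U\to L^2$ be the quotient
map. Then $N=h\circ\pi$ for an immersion $h\colon L^2\to\Sf^4$. We identify each point of $L^2$
with the oriented plane $Q\subset\R^5$ spanned by its leaf. This plane is the normal space of $h$
at that point, so $U=M_h$ and $h$ is strongly elliptic.

The compact set $Z=N(\partial U)$ is nowhere dense in $\Sf^4$, and $h(L)$ has measure zero. By
Lemma \ref{le:count}, we can fix a unit vector
$$
v\notin\pm Z\cup\pm h(L)
$$
such that $s_v$ has at least two zeros. All zeros of $s_v$ are isolated and have index $+1$.

Let $\e>0$ be small, in terms of $M^3$, $Z$ and $v$. The constants implicit in the symbol
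$O(\cdot)$ will depend only on $M^3$. Since $Z$ is totally disconnected, it is covered by finitely
many disjoint open sets of diameter less than $\e$, each of which meets $Z$. The points of $L^2$
that $h$ maps outside their union form a compact set. Choose a compact connected surface
$L'\subset L^2$ whose interior contains that set and two zeros of $s_v$, and whose boundary
curves $\beta_j$ are smooth and free of zeros of $s_v$. Each $\beta_j$ has a collar
${\cal N}_j\subset L'$ such that
$$
|h-q_j|<\e\quad\mbox{on }{\cal N}_j,\quad\mbox{for some }q_j\in Z.
$$
Set $U'=\pi^{-1}(L')$. Its boundary consists of the tori $\To_j=\pi^{-1}(\beta_j)$. If
$\partial U$ is empty, then $L'=L$ and there are no tori.

\subsection{Closing up the hypersurface}

Since $M^3$ is compact and embedded, there is $c>0$ such that
\begin{equation}\label{eq:reach}
|\<x-y,N(x)\>|\leq c|x-y|^2\quad\mbox{and}\quad|N(x)-N(y)|\leq c|x-y|
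\end{equation}
for all $x,y\in M^3$. Fix $0<\delta<1/(2+8c)$, and take $\e$ much smaller than $\delta$. For
$q\in\Sf^4$ consider the slab
$$
S_q=\{x\in\Sf^4:|\<x,q\>|<\delta\}
$$
and its projection $p_q$ along the meridians onto the equator $\Sf^3_q=\Sf^4\cap q^\perp$. Note
that
\begin{equation}\label{eq:mer}
|\<x-y,q\>|\geq\tfrac12|x-y|\quad\mbox{if}\quad x,y\in S_q\ \mbox{ and }\ p_q(x)=p_q(y).
\end{equation}

Let $x\in M^3$ satisfy $|N(x)-q|<\delta$. Then $x\in S_q$, and the meridian through $x$ is
transversal to $M^3$. Moreover,
\begin{equation}\label{eq:inj}
y\in M^3\cap S_q\ \mbox{ and }\ p_q(y)=p_q(x)\quad\mbox{imply}\quad y=x.
\end{equation}
Indeed, (\ref{eq:mer}) gives $|x-y|\leq4\delta$, and then (\ref{eq:reach}) gives
$\frac12|x-y|\leq(1+4c)\delta|x-y|$.

In particular, if $|q-q_j|<\delta/2$ then $p_q$ embeds $\pi^{-1}({\cal N}_j)$ into $\Sf^3_q$. The
torus $p_q(\To_j)$ divides $\Sf^3_q$ into two components, one of which contains the image of
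$\pi^{-1}({\cal N}_j\setminus\beta_j)$. Let $K_j(q)$ be the closure of the other one, and set
$K_j=K_j(q_j)$. The antipodal map preserves each leaf and commutes with $p_q$, hence it preserves
$K_j(q)$.

\begin{lemma}\label{le:hole}
If $|q-q_j|<\delta/2$ and $x\in(U'\setminus\To_j)\cap S_q$, then $p_q(x)\notin K_j(q)$.
\end{lemma}

\proof The intersection of $S_q$ with a leaf $Q\in L'\setminus\beta_j$ is either the whole leaf or
a pair of antipodal arcs. By (\ref{eq:inj}), its projection misses $p_q(\To_j)$, so it lies on one
side of that torus. The side depends continuously on $Q$, and $L'\setminus\beta_j$ is connected.
For $Q$ in the collar, the side is not $K_j(q)$.\qed

For $q=q_j$, let $U_q=\{x\in U:|N(x)-q|<\e\}$, which is a union of leaves. If $x,y\in U_q$, then
$|\<x,q\>|<\e$ and, by (\ref{eq:reach}),
\begin{equation}\label{eq:flat}
|\<x-y,q\>|\leq\min\{2\e,\ \e|x-y|+c|x-y|^2\}\leq O(\sqrt\e)\,|x-y|.
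\end{equation}
Thus the height $\<x,q\>$ is an odd function of $p_q(x)$ on $p_q(U_q)$, bounded by $\e$ and with
Lipschitz constant $O(\sqrt\e)$. Extend it to $\Sf^3_q$ with the same Lipschitz constant, truncate
the extension at $\pm\e$, and take its odd part. The graph of the resulting function is a
topological three-sphere $\Sigma_j\supset U_q$, invariant under the antipodal map, on which
$$
|\<x,q_j\>|\leq\e\quad\mbox{and}\quad|\<x-y,q_j\>|\leq O(\sqrt\e)\,|x-y|.
$$
Define
$$
W_j=\Sigma_j\cap p_{q_j}^{-1}(K_j).
$$
It is homeomorphic to $K_j$ and its boundary is $\To_j$. By Lemma \ref{le:hole}, we have
$W_j\cap U'=\To_j$.

\begin{lemma}\label{le:disj}
The sets $W_j$ are pairwise disjoint.
\end{lemma}

\proof Suppose that $x\in W_i\cap W_j$ with $i\neq j$. We first show that $|q_i-q_j|=O(\e)$. The
set
$$
\{y\in\Sf^4:|\<y,q_i\>|\leq\e\ \mbox{ and }\ |\<y,q_j\>|\leq\e\}
$$
is path connected, as one sees by shrinking the component of $y$ in $\spa\{q_i,q_j\}$. It contains
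$x$. It also contains a point of $\partial K_i$, because $\partial K_i$ is a union of great circles
and these meet $q_j^\perp$. Along a path in this set from $x$ to that point, let $y$ be the first
point such that $p_{q_i}(y)\in\partial K_i$ or $p_{q_j}(y)\in\partial K_j$. Interchanging $i$ and
$j$ if necessary, we have $p_{q_i}(y)\in\partial K_i$ and $p_{q_j}(y)\in K_j$.

An arc of length $O(\e)$ joins $y$ to a point $y'\in\To_i$, and $p_{q_j}(y')\notin K_j$ by
Lemma~\ref{le:hole}. Hence some point of the arc is mapped by $p_{q_j}$ into $\partial K_j$, and so
it lies within distance $O(\e)$ of $\To_j$. Thus $\To_i$ and $\To_j$ are at distance $O(\e)$, and
$|q_i-q_j|=O(\e)$ by (\ref{eq:reach}).

Now take $q=q_j$. By (\ref{eq:mer}), the map $p_q$ is injective on $\Sigma_i$, so it is a
homeomorphism of $\Sigma_i$ onto $\Sf^3_q$. Since $W_i$ is the closure of the component of
$\Sigma_i\setminus\To_i$ that misses the collar, we have $p_q(W_i)=K_i(q)$. Therefore
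$p_q(x)\in K_i(q)\cap K_j(q)$. On the other hand, by Lemma \ref{le:hole} each of the compact
connected sets $K_i(q)$ and $K_j(q)$ misses the boundary of the other. So they are disjoint, a
contradiction.\qed

It follows that
$$
M'=U'\cup\bigcup_jW_j
$$
is a closed connected topological three-manifold, embedded in $\Sf^4$ and invariant under the
antipodal map. By the Jordan-Brouwer theorem, it is orientable and is the common boundary of the two
components of its complement. Let $x$ run along a leaf in the interior of $U'$. For small $t>0$, the
two circles $\cos t\,x\pm\sin t\,N(x)$ lie in different components. They are antipodal to each other,
because $N$ is constant along the leaf. So the two components are homeomorphic, and Poincar\'e and
Alexander duality give
\begin{equation}\label{eq:double}
H_1(M')\cong H^2(M')\cong H_1(\Sf^4\setminus M')\cong G\oplus G
\end{equation}
for some abelian group $G$. Here and below, coefficients are integers.

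\subsection{The Euler number}

Fix $j$ and write $q=q_j$ and $\bar q=q-\<q,v\>v$. Since $v\notin\pm Z$, we have
$\<\bar q,q\>\geq\kappa$ for some $\kappa>0$ that depends only on $v$ and $Z$.

Let $Q\neq Q'$ belong to ${\cal N}_j$. Then $Q\cap Q'=0$, because distinct leaves are disjoint. Any
$\xi\in Q\oplus Q'$ can be written as
$$
\xi=ax-by=(a-b)x+b(x-y),
$$
with $a,b\geq0$ and unit vectors $x\in Q$ and $y\in Q'$. Here $|a-b|\leq|\xi|$, and thus
$b|x-y|\leq2|\xi|$. So (\ref{eq:flat}) gives $|\<\xi,q\>|\leq O(\sqrt\e)|\xi|$. For small $\e$, we
conclude that
\begin{equation}\label{eq:sum}
\R^5=Q\oplus Q'\oplus\R q'\quad\mbox{for all $q'$ in the segment from $q$ to $\bar q$.}
\end{equation}

Choose $P$ in the interior of ${\cal N}_j$ with $s_v(P)\neq0$, and let $\Pi(q')$ be the plane
orthogonal to $P$ and $q'$. By (\ref{eq:sum}), for $Q\in{\cal N}_j\setminus\{P\}$ the orthogonal
projections $Q\to\Pi(q')$ and $\Pi(q')\to Q$ are isomorphisms. They are adjoint to each other and
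depend continuously on $q'$. Hence all of them define the same homotopy class of trivializations of
the normal bundle $E$ of $h$ along $\beta_j$. Attach a disk to $L'$ along each $\beta_j$, and extend
$E$ over it by means of this trivialization. We obtain an oriented plane bundle $\hat E$ over a closed
oriented surface. Let $e$ be its Euler number and $g_0$ the genus of the surface.

\begin{lemma}\label{le:H1}
We have $H_1(M')\cong\Z^{2g_0}\oplus\Z/e\Z$.
\end{lemma}

\proof Each side of a smooth torus in $\Sf^3$ has first homology group $\Z$, so $H_1(W_j)\cong\Z$.
The orthogonal projection onto $\Pi(q)$ does not vanish on $W_j$, since $p_q$ maps the leaf $P$
outside $K_j$. The induced homomorphism $H_1(W_j)\to H_1(\Pi(q)\setminus\{0\})$ takes a leaf of
$\To_j$ to a generator, hence it is an isomorphism. Let $m_j\subset\To_j$ be the section over
$\beta_j$ that projects into a fixed ray of $\Pi(q)$. Then $H_1(\To_j)\to H_1(W_j)$ is onto, and its
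kernel is generated by $m_j$. By the Mayer-Vietoris sequence, $H_1(M')$ is the quotient of $H_1(U')$
by the classes $m_j$. The same is true of the first homology group of the unit circle bundle of
$\hat E$, which is $\Z^{2g_0}\oplus\Z/e\Z$.\qed

\begin{lemma}\label{le:e}
We have $e\geq2$.
\end{lemma}

\proof Orient each $\beta_j$ as the boundary of the attached disk. Then $e$ is the number of zeros of
$s_v$ in $L'$ plus the sum of the winding numbers of $s_v$ along the $\beta_j$, taken in the above
trivializations. It suffices to show that the winding numbers are nonnegative.

Let $\Pi=\Pi(\bar q)$, oriented so that its projections onto the planes
$Q\in{\cal N}_j\setminus\{P\}$ are positive. In this trivialization $s_v$ is represented by the map
$a\colon{\cal N}_j\setminus\{P\}\to\Pi$ defined by $s_{a(Q)}(Q)=s_v(Q)$. Since $v\perp\bar q$, we have
$$
v-a(Q)\perp Q\oplus\R\bar q.
$$
Moreover $v\notin\Pi$, because $s_v(P)\neq0$. Hence $a$ is injective by (\ref{eq:sum}). Also
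$|a(Q)|\to\infty$ as $Q\to P$, since a finite limit point $a_0$ would satisfy $v-a_0\in\Pi$.

We claim that $a$ preserves orientation. Given $Q_0$, the nonzero vector $u=v-a(Q_0)$ is orthogonal to
$\bar q$, whereas $\<h(Q_0),\bar q\>\geq\kappa-\e>0$. So $u\notin\R h(Q_0)$, and $Q_0$ is a
nondegenerate zero of $s_u$ of index $+1$ by Lemma \ref{le:count}. As $s_u$ is represented by
$a-a(Q_0)$, the claim follows.

Thus $a(\beta_j)$ is a Jordan curve. The image under $a$ of the rest of the punctured collar is
connected and unbounded, so it lies in the exterior of the curve. By the claim it lies to the right of
the curve, which is therefore traversed counterclockwise. Its winding number around the origin is then
$0$ or $1$.\qed

By Lemmas \ref{le:H1} and \ref{le:e}, the torsion subgroup of $H_1(M')$ is cyclic and nontrivial. This
contradicts (\ref{eq:double}).\qed

\section{Proof of Proposition \ref{pr:red}}

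Let $g$ be an isometric immersion that is not congruent to $f$, and assume first that $M^3$ is
orientable. Since $A$ never vanishes, Proposition \ref{pr:U} shows that $U$ is nonempty and has empty
boundary. So $U=M^3$. The flow $R_s$ of $T$ satisfies
$$
f\circ R_s=\cos s\,f+\sin s\,f_*T.
$$
The diffeomorphisms of $M^3$ that preserve $f$ form a group that acts freely, because $f$ is an
immersion and $M^3$ is connected. This group is finite, because so are the fibers of $f$. It contains
$R_{2\pi}$, which therefore has finite order $m$, and $R_s$ defines a free action of $\R/2\pi m\Z$.

Let $\pi\colon M^3\to L^2$ be the quotient map, and write $N=h\circ\pi$. Then $h$ is an immersion whose
normal plane at $\pi(x)$ has the oriented basis $f(x),f_*T(x)$. The map $x\mapsto(\pi(x),f(x))$ is an
$m$-fold covering of $M_h$, and its composition with $\Psi_h$ is $f$. In particular, $h$ is strongly
elliptic. By Lemma \ref{le:count}, $L^2$ is a sphere and $M_h\cong\Sf^3/\Z_4$.

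If $M^3$ were not orientable, the preceding argument on its orientable double cover would show that
$\pi_1(M)$ is finite. But a closed nonorientable three-manifold has positive first Betti number. This
proves the first assertion.

Now let $f$ be any composition as in the statement, and let $g$ be an isometric immersion that is not
congruent to $f$. Again $U=M^3$. The tensor $J$ in (\ref{eq:D}) is invariant under the flow of $T$, so
it descends to $\Sf^2$. Since $AJ$ is symmetric along each entire fiber, the induced tensor satisfies
(\ref{eq:aJ}) by (\ref{eq:AB}). Reversing $\tilde N$ replaces $(\theta,J)$ by $(\pi-\theta,-J)$. Hence
there is a unique choice of $\tilde N$ for which $J$ is the lift of the complex structure of $h$. In
this way, the congruence class of $g$ determines a function $\theta\colon M^3\to(0,\pi)$, and is
determined by it.

For an arbitrary function $\theta\colon M^3\to(0,\pi)$, the tensor $\tilde A$ defined by (\ref{eq:D})
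and $\tilde AT=0$ is symmetric and satisfies the Gauss equation. It satisfies the Codazzi equation if
and only if the exterior derivative of the $\R^5$-valued one-form
$$
\omega=-f_*\tilde A=\cos\theta\,\pi^*dh+\sin\theta\,\pi^*(dh\circ J)
$$
takes values in $\R N$. We have
$$
d\omega(T,X)=T(\theta)\,h_*(-\sin\theta\,I+\cos\theta\,J)\pi_*X,
$$
which is orthogonal to $N$. Thus $\theta$ must descend to $\Sf^2$. In that case
$\omega=e^{i\theta}h_zdz+e^{-i\theta}h_{\bar z}d\bar z$, and by (\ref{eq:h}) the remaining condition is
$$
i\theta_{\bar z}e^{i\theta}=(e^{-i\theta}-e^{i\theta})\Gamma.
$$
As in \cite{dft2}, this equation is linear in $\varphi=1/(e^{2i\theta}-1)$, namely,
$\varphi_{\bar z}=2\Gamma\varphi$. Moreover, $\theta\mapsto\varphi=-(1+i\cot\theta)/2$ is a
diffeomorphism of $(0,\pi)$ onto the line $\re\varphi=-1/2$. So $\tilde A$ is a Codazzi tensor if and
only if $\varphi\in{\cal C}_h$.

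Given $\varphi\in{\cal C}_h$, the fundamental theorem of hypersurfaces provides an isometric immersion
$g$ of the universal cover of $M^3$ with shape operator $\tilde A$. It remains to see that $g$ descends
to $M^3$. The group $\pi_1(M)$ is generated by a fiber $\gamma$, which is a closed geodesic whose length
is a multiple of $2\pi$. If $X\perp\gamma'$ is parallel along $\gamma$, then $f_*X$ is constant because
$A\gamma'=0$. Hence $X$ closes up. Along a lift of $\gamma$, the vectors $g_*X$ and $\tilde N$ are constant
for the same reason, and $g$ describes a great circle with unit speed. So $g$, $g_*$ and $\tilde N$ return
to their initial values. By the uniqueness part of the fundamental theorem, $g$ is invariant under the
deck group.\qed

\section{Proof of Proposition \ref{pr:pairs}}

The ingredients of (\ref{eq:fpm}) are classical. The equation for $\Omega$ is Lelieuvre's formula, and
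$\Omega w$ is an infinitesimal bending of the cone $(y,w)\mapsto w$. The description of infinitesimal
bendings of hypersurfaces by a Moutard equation goes back to Sbrana; see Dajczer and Vlachos \cite{dv}.
Adding and subtracting a bending was used by Dajczer and Jimenez \cite{dj} to construct local isometric
pairs of Euclidean hypersurfaces. We verify directly what is needed here.

Regard $w$ as a map into $\R^5$ defined on the complement of the zero section of $E$. For a tangent vector
$X$ to $E$, denote by $\bar X$ its projection to $\Sf^2$. At $(y,w)$ set $b=\<\operatorname{Hess}k,w\>$.
This form is traceless and nonzero by the definition of a Moutard sphere, hence it is nondegenerate.
Differentiating $\<w,k\>=0=\<w,k_*\bar Y\>$ gives
\begin{equation}\label{eq:dw}
\<dw(X),k\>=0\quad\mbox{and}\quad\<dw(X),k_*\bar Y\>=-b(\bar X,\bar Y).
\end{equation}
So $w$ is an immersion with normal $k$. Equivalently, $k/|k|$ is strongly elliptic with normal bundle $E$.
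By Lemma \ref{le:count}, $M=M(k,\Omega)$ is diffeomorphic to $\Sf^3/\Z_4$.

Set $\Phi_\pm=(I\pm\Omega)w$. Since $d\Omega(\bar X)w=0$, we have
$$
d\Phi_\pm=(I\pm\Omega)dw.
$$
As $\Omega$ is skew-symmetric, $\Phi_+$ and $\Phi_-$ are immersions that induce the same metric and satisfy
$|\Phi_+|=|\Phi_-|$. Therefore their restrictions $f_\pm$ to $M=\{|\Phi_\pm|=1\}$ are immersions into
$\Sf^4$ that induce the same metric. The vectors $\nu_\pm=(I\mp\Omega)^{-1}k$ are normal to $\Phi_\pm$ and
satisfy
$$
|\nu_\pm|^2=\<\nu_\pm,k\>=\rho.
$$
By (\ref{eq:dw}) we have $d\Omega(\bar X)dw(Y)=-b(J\bar X,\bar Y)k$. Hence the shape operators $A_\pm$ of
$f_\pm$ are given by
$$
\sqrt\rho\,\<A_\pm X,Y\>=\<X(dw(Y)),k\>\pm\<d\Omega(\bar X)dw(Y),\nu_\pm\>
=b((I\mp\rho J)\bar X,\bar Y).
$$
Thus $A_\pm$ have rank two, their kernel is tangent to the fibers, and $A_+^{-1}A_-$ descends to the tensor
\begin{equation}\label{eq:Dbar}
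\bar D=(I-\rho J)^{-1}(I+\rho J)=\cos\theta\,I+\sin\theta\,J,\qquad\theta=2\arctan\rho.
\end{equation}

From now on assume that $k$ is analytic and that $\rho<1$ is nonconstant. Lift $f_\pm$ to the universal
cover $\tilde M$, which is compact. Since $\theta$ is not constant, case (i) of Theorem~\ref{thm:class}
applies. So $f_+$ and $f_-$ are the only isometric immersions of $\tilde M$ into $\Sf^4$, up to congruence.

Let $(k',\Omega')$ be as in (b), and let $\psi\colon\tilde M\to\tilde M'$ be an isometry between the
universal covers. Then $f'_+\circ\psi$ and $f'_-\circ\psi$ are congruent to $f_+$ and $f_-$, in this or in
the opposite order. In particular, $\psi$ maps fibers to fibers and induces a diffeomorphism $\sigma$ of
$\Sf^2$. According to the order, we have $\sigma^*\bar D'=\pm\bar D$ or $\sigma^*\bar D'=\pm\bar D^{-1}$.
The sign is positive, because $\rho,\rho'<1$ implies that all these tensors have positive trace. By
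(\ref{eq:Dbar}), it follows that $\rho'\circ\sigma=\rho$, and that $\sigma^*J=J$ in the first case and
$\sigma^*J=-J$ in the second. This proves (b).

Finally, suppose that $Rf_+(M)=f_-(M)$ with $R\in O(5)$. Cover $\tilde M$ by finitely many closed balls that
are embedded by $f_-$. The preimages under $Rf_+$ of their images are closed and cover $\tilde M$, so one of
them has an interior point. Near that point, $Rf_+=f_-\circ\psi$ for a local isometry $\psi$. A local isometry
of a complete simply connected real analytic Riemannian manifold extends to a global one
\cite[Chapter VI, \S6]{kn}, and the identity then holds everywhere by analyticity. We are in the second case
above, with $(k',\Omega')=(k,\Omega)$, and (a) follows.\qed

\section{Proof of Proposition \ref{pr:pert}}\label{s:pert}

We must perturb the potential of $\Lap+6$ while keeping a five-dimensional kernel. We do so by the
transversality argument of Arnold and Colin de Verdi\`ere \cite{cv}.

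Let $k_0^1,\dots,k_0^5$ be the coordinates of $k_0$. The span ${\cal P}$ of their products $k_0^ik_0^j$ is a
rotation invariant subspace of ${\cal H}_0\oplus{\cal H}_2\oplus{\cal H}_4$. It is the whole space, by the
identity $P_2^2=\frac15+\frac27P_2+\frac{18}{35}P_4$ between Legendre polynomials. So $\dim{\cal P}=15$, and
the products with $i\leq j$ form a basis of ${\cal P}$.

For small $W\in{\cal V}\oplus{\cal P}$, let $\Pi_W$ be the spectral projection of $\Lap+6+W$ corresponding to
the interval $(-1,1)$. It has rank five, and $\Pi_0$ is the projection onto ${\cal H}_2$. Being a contour
integral of the resolvent, it depends smoothly on $W$ as an operator on each Sobolev space
\cite[Chapter VII]{ka}. Thus the functions $k^i_W=\Pi_Wk_0^i$ form a basis of its range, and are smooth in
$(W,y)$. Consider the symmetric matrix
$$
S(W)=\Big(\int_{\Sf^2}k^i_W\,(\Lap+6+W)k^j_W\Big)_{1\leq i,j\leq5}.
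$$
We have $S(0)=0$ and $dS_0(W)=(\int Wk_0^ik_0^j)$. So $dS_0$ vanishes on ${\cal V}$ and maps ${\cal P}$
isomorphically onto the symmetric matrices. By the implicit function theorem, there is a smooth map $p$ from a
neighborhood of $0\in{\cal V}$ into ${\cal P}$ such that
$$
S(W+p(W))=0,\qquad p(0)=0,\qquad dp_0=0.
$$
Since the range of a spectral projection is invariant, the map $k(W)$ with coordinates $k^i_{W+p(W)}$ satisfies
$$
(\Lap+6+W+p(W))\,k(W)=0.
$$
It is real analytic, because the potential is a polynomial. It is a Moutard sphere for small $W$, because the
condition on $2$-jets is open in the $C^2$ topology.

Let $\dot k$ be the derivative of $k(\cdot)$ at $0$ in the direction $W\in{\cal V}$. Then
$(-\Lap-6)\dot k=Wk_0$. The coordinates of $\dot k$ are orthogonal to ${\cal H}_2$, since differentiating
$\Pi_W^2=\Pi_W$ gives $\Pi_0\dot\Pi\Pi_0=0$. Moreover, $W$ is orthogonal to all polynomials of degree at most
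four, so the coordinates of $Wk_0$ lie in $({\cal H}_0\oplus{\cal H}_1\oplus{\cal H}_2)^\perp$. On that space
$-\Lap-6$ is positive definite. Hence the derivative of $|k(W)|^2$ at $0$ is the linear map
$$
\Lambda W=2\sum_{i=1}^5k_0^i\,(-\Lap-6)^{-1}(Wk_0^i),
$$
and $\int W\Lambda W>0$ for $W\neq0$. The map $\Lambda$ commutes with rotations. By Schur's lemma, it acts on
each ${\cal H}_l\subset{\cal V}$ as multiplication by a positive number. Therefore it is an automorphism of
${\cal V}$, and $k_u=k(\Lambda^{-1}u)$ has the required properties.\qed

\end{document}
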